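\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Sharp and uniform bounds for generalized Diophantine tuples over polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be an algebraically closed field of characteristic $0$, and let $n\in\F[x]$ be nonzero. Suppose that $A\subset\F[x]$ and that $ab+n$ is a $k$-th power whenever $a,b\in A$ are distinct. Tsang and Yip proved that $|A|\le6$ for $k\ge18$, apart from one explicit family. We replace $6$ by the optimal constant $4$. We also treat all the remaining exponents: apart from the same family, $|A|\le14$ for every $k\ge2$, and $|A|\le8$ for every $k\ge5$. These bounds come from a Bogomolov--Miyaoka--Yau inequality for tangent sections of a ruled surface.
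\end{abstract}
\maketitle

\section{Introduction}

The product of any two elements of Fermat's set $\{1,3,8,120\}$ is one less than a square. He, Togb\'e, and Ziegler \cite{HTZ19} showed that no five positive integers have this property. If the shift $1$ is replaced by an arbitrary nonzero integer, and squares by $k$-th powers, the size of such a set is conjectured to remain absolutely bounded. We refer to Dujella's book \cite{D24} for the history of the subject.

This paper concerns the same question for polynomials. We fix an algebraically closed field $\F$ of characteristic $0$, an integer $k\ge2$, and a nonzero $n\in\F[x]$. A \emph{Diophantine tuple with property $D_k(n)$} is a set $A\subset\F[x]$ in which $ab+n$ is a $k$-th power, possibly zero, for any two distinct elements $a,b$. We call $A$ \emph{exceptional} if $n$ is a $k$-th power, $n=s^2$ for some $s\in\F[x]$, and $A\subset s\F$. Exceptional tuples can be infinite, so they have to be excluded from any bound.

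For constant $n$, upper bounds were obtained by Dujella and Luca \cite{DL07} and by Dujella and Jurasi\'c \cite{DJ10}. Shifts of degree one and two are considered in \cite{DFT02,J11}, and Dujella \cite[Problem 1.14]{Dopen} asked for bounds in higher degree. The closest earlier work is that of Tsang and Yip \cite[Theorem 1.1]{TY}. For $k\ge18$ they proved that a nonexceptional tuple has at most $6$ elements, and at most $5$ when $k$ is even and $n$ is a nonsquare. Their theorem does not cover $2\le k\le17$.

Our first result gives the exact maximum throughout their range.

\begin{thm}\label{thm:sharp}
Let $k\ge18$ and $n\in\F[x]\setminus\{0\}$. Every nonexceptional Diophantine tuple $A\subset\F[x]$ with property $D_k(n)$ satisfies
\[
|A|\le4.
\]
For every $k$, equality is attained with $n=x^{2k}+1$.
\end{thm}

Our second result covers every exponent, including the classical case of squares.

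\begin{thm}\label{thm:all}
Let $k\ge2$ and $n\in\F[x]\setminus\{0\}$. Every nonexceptional Diophantine tuple $A\subset\F[x]$ with property $D_k(n)$ satisfies
\[
|A|\le
\begin{cases}
14,&k=2,\\
10,&k=3,\\
9,&k=4,\\
8,&k\ge5.
\end{cases}
\]
If $n$ is a nonsquare and $0\notin A$, each bound can be lowered by one.
\end{thm}

Some restriction on $k$ is needed in Theorem~\ref{thm:sharp}, since nonexceptional quintuples exist for $2\le k\le5$ (Section~\ref{sec:examples}). We do not determine the exact maximum for $k\le17$, and we do not claim that Theorem~\ref{thm:all} is optimal. For $k=2$ the maximum is at least $7$: clear denominators in a parametric rational Diophantine sextuple \cite{DKMS} and adjoin $0$.

Theorem~\ref{thm:sharp} uses the determinant argument of Tsang and Yip. What we add is that $0$ may serve as a row of their determinant even if $0\notin A$, and as both a row and a column if $0\in A$. Five elements then suffice to run the argument.

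Theorem~\ref{thm:all} needs a different method. The graphs of the functions $a$ and $-n/b$, for $a,b\in A$, are sections of a ruled surface, and the Diophantine condition forces many tangencies among them. The next proposition limits such tangencies.

Fix a finite set of sections of a $\PP^1$-bundle $Y\to\PP^1$ over $\F$. Given $\xi\in\PP^1$ and an integer $d\ge1$, call two sections equivalent if they coincide or if their intersection multiplicity $(\Sigma\cdot\Sigma')_\xi$ over $\xi$ is at least $d$. The resulting classes are the \emph{classes of level $d$}. A class containing at least two sections is a \emph{cluster}. The \emph{length} $\ell(S)$ of a cluster $S$ is the number of levels at which it occurs. Clusters over different points are counted separately, and containment of clusters always refers to clusters over the same point.

\begin{prop}\label{prop:sections}
Give each section $\Sigma$ a rational weight $w_\Sigma\in(0,1]$, and assume that $W=\sum w_\Sigma>2$. For each cluster $S$, put $\mu_S=\bigl(\sum_{\Sigma\in S}w_\Sigma\bigr)-1$, and choose an integer $q_S$ with $1\le q_S\le\ell(S)$ and $\mu_S\ge-1/q_S$. Call $S$ \emph{light} if $\mu_S\le1/q_S$, and set
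\[
c(S)=
\begin{cases}
\frac34(\mu_S+1/q_S)^2,&\text{if $S$ is light},\\
\mu_S^2+3/q_S^2,&\text{otherwise}.
\end{cases}
\]
Then
\begin{equation}\label{eq:main}
(W-2)\sum_\Sigma w_\Sigma\,\Sigma^2\le\sum_S\ell(S)\,c(S).
\end{equation}
Clusters with $\mu_S\le0$ that are properly contained in a light cluster may be omitted from the right-hand side.
\end{prop}

We derive this from a theorem of Miyaoka \cite{M84}. The use of fractional weights to control singularities of curves follows Langer \cite{L03} and Miyaoka \cite{M08}, and Chern number inequalities for arrangements of sections were studied by Urz\'ua \cite{U11}. The form above has explicit local terms and puts no restriction on the singularities, which is what our application requires.

\medskip

\textbf{Organization of the paper.} Section~\ref{sec:examples} contains the constructions, and Section~\ref{sec:prelim} collects the tools we need. Proposition~\ref{prop:sections} is proved in Section~\ref{sec:prop}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}, independently of Section~\ref{sec:prop}, and Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}.

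\section{A warm-up: quadruples and quintuples}\label{sec:examples}

Every element of $\F$ is a $k$-th power, so constant factors never matter. Take
\begin{equation}\label{eq:quadruple}
n=x^{2k}+1,\qquad A=\{\pm(x^k+1),\ \pm(x^k-1)\}.
\end{equation}
The values of $ab+n$ for distinct $a,b\in A$ are $2$, $\pm2x^k$, and $2x^{2k}$. Since $n$ is a nonsquare, $A$ is a nonexceptional quadruple with property $D_k(n)$.

Quintuples can be obtained from curves on Fermat surfaces. This idea is due to Andra\v{s}ek, Kazalicki, and Vlah \cite{AKV}, who used it to construct quadruples of nonzero rational numbers.

\begin{prop}\label{prop:five}
Suppose that $F_1,F_2,F_3,F_4\in\F[x]$ are nonzero, pairwise nonproportional $k$-th powers with sum $0$. Then
\[
\{0,\ F_1,\ -F_2,\ F_1+F_3,\ F_1+F_4\}
\]
is a nonexceptional quintuple with property $D_k(F_1F_2)$. Such $F_j$ exist for $2\le k\le5$.
\end{prop}

\begin{proof}
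The shifted products are $F_1F_2$, $0$, $F_3F_4$, and $-F_iF_j$ with $i\le2<j$. The five elements are distinct because the $F_j$ are nonzero and pairwise nonproportional. The tuple is nonexceptional because $F_1/F_2\notin\F$.

For existence we use classical identities; see \cite{R03} for their background. For $k=3$,
\[
(x^4-2x)^3+(2x^3-1)^3+(x^3+1)^3-(x^4+x)^3=0.
\]
For $k=4,5$, let $i^2=-1$ and $F_j=(-1)^j(i^jx^2+cx+i^{-j})^k$. Then $\sum_{j=1}^4F_j=0$ as soon as the coefficient of $y^2$ in $(y+c+y^{-1})^k$ vanishes. This coefficient is $6c^2+4$ or $10c^3+20c$, respectively, so it has a root $c\ne0$. The case $k=2$ follows from $k=4$.
\end{proof}

\begin{rem}
By Proposition~\ref{prop:five}, the bound $|A|\le4$ for $k=6$ or $k=7$ would imply that $f^k+g^k+h^k=1$ has no solution in nonconstant rational functions. To our knowledge this is open for both exponents; see \cite{GH04}.
\end{rem}

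\section{Preliminaries}\label{sec:prelim}

For nonzero $f,g\in\F(x)$, we write $f\sim g$ if $f/g\in\F$.

\subsection{Recognizing exceptional tuples}

\begin{lem}\label{lem:exceptional}
Let $A$ have property $D_k(n)$ and $|A|\ge3$. If $a^2/n\in\F$ for all $a\in A$, then $A$ is exceptional.
\end{lem}

\begin{proof}
Choose a nonzero $a\in A$. Then $n=s^2$ for some $s\sim a$, and $A\subset s\F$. At most one $b$ satisfies $ab+n=0$, so $ab+n\sim n$ for some $b\in A\setminus\{a\}$. Hence $n$ is a $k$-th power.
\end{proof}

\subsection{The determinant argument}

The next two lemmas are due to Tsang and Yip \cite[Section 4]{TY}, who deduce the first from work of Vaserstein and Wheland \cite{VW03}. We need the second under weaker hypotheses than those of \cite[Proposition 1.2]{TY}, so we include proofs.

\begin{lem}\label{lem:wronskian}
Let $r\ge3$, and let $F_1,\dots,F_r\in\F[x]$ be $k$-th powers with sum $0$, any $r-1$ of which are linearly independent over $\F$. Then $k<r(r-2)$. If $r=6$ and $F_1F_2F_3\sim F_4F_5F_6$, then $k<18$.
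\end{lem}

\begin{proof}
Divide by the greatest common divisor, and let $d$ be the largest degree. Replacing $F_i$ by $x^dF_i(c+1/x)$ for a general $c\in\F$, we may assume that the $F_i$ all have degree $d$ and have no common zero. Up to sign, any $r-1$ of them have the same Wronskian $\mathcal W\ne0$, and $\deg\mathcal W<(r-1)d$.

Let $\xi\in\F$ and $m=\sum_i\ord_\xi F_i$. Compute $\mathcal W$ by omitting an $F_i$ that does not vanish at $\xi$. At most $m/k$ of the others vanish there, and each is differentiated at most $r-2$ times. Thus $\ord_\xi\mathcal W\ge m(1-(r-2)/k)$. Summing over $\xi$ gives $r(1-(r-2)/k)<r-1$, which is the first assertion.

Under the extra hypothesis, $m$ is a multiple of $2k$. If $m\ge4k$, then $\ord_\xi\mathcal W\ge m-10$. If $m=2k$, then exactly two of the $F_i$ vanish at $\xi$, each to order $k$. One of them can be replaced by a combination of the two of order at least $k+1$, so $\ord_\xi\mathcal W\ge2k+1-4-3=m-6$. In all cases $\ord_\xi\mathcal W\ge m(1-3/k)$. Hence $6(1-3/k)<5$, that is, $k<18$.
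\end{proof}

\begin{lem}\label{lem:rigid}
Let $k\ge18$. Let $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ each consist of three distinct polynomials; the two triples may overlap. If all nine polynomials $X_{ij}=a_ib_j+n$ are nonzero $k$-th powers, then
\[
X_{ij}X_{i'j'}\sim X_{ij'}X_{i'j}\qquad(1\le i,i',j,j'\le3).
\]
\end{lem}

\begin{proof}
For a permutation $\tau$ of $\{1,2,3\}$, put $T_\tau=\sgn(\tau)\prod_iX_{i,\tau(i)}$. It suffices to show that these six $k$-th powers are proportional. Their sum is $0$, because $(X_{ij})$ has rank at most $2$. We also have
\begin{equation}\label{eq:product}
\prod_{\tau\text{ even}}T_\tau\sim\prod_{\tau\text{ odd}}T_\tau.
\end{equation}
An even term and an odd term never cancel: up to sign, their sum is an entry of the matrix times a nonzero minor $n(a_i-a_{i'})(b_j-b_{j'})$.

Group the terms into classes under $\sim$. If some class had nonzero sum, a minimal linear relation among the nonzero class sums would have between three and six terms. This contradicts Lemma~\ref{lem:wronskian}, where we use \eqref{eq:product} in the case of six terms. So every class has sum $0$.

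In particular no class is a singleton, and a class of size two consists of terms of equal parity. This rules out three or more classes. Suppose there are two, represented by $T$ and $T'$. Their sizes are $3,3$ or $2,4$, so the numbers of even and odd terms in the class of $T$ differ by some $\delta\ne0$. Then \eqref{eq:product} gives $(T/T')^\delta\in\F$, and so $T\sim T'$, a contradiction.
\end{proof}

\subsection{Ruled surfaces}

Let $Y\to\PP^1$ be a $\PP^1$-bundle with relative canonical class $K_{Y/\PP^1}$. For sections $\Sigma,\Sigma'$, we have
\begin{equation}\label{eq:ruled}
2\,\Sigma\cdot\Sigma'=\Sigma^2+\Sigma'^2,\qquad K_{Y/\PP^1}\cdot\Sigma=-\Sigma^2,\qquad K_{Y/\PP^1}^2=0.
\end{equation}

Once a coordinate on the generic fibre is fixed, sections correspond to points $y\in\PP^1(\F(x))$, which we represent by vectors $\mathbf y\in\F(x)^2$. Fix $\xi\in\PP^1$. For $y\ne y'$, the multiplicity $(y\cdot y')_\xi$ is the order of the determinant of primitive representatives in a local trivialization. Therefore
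\begin{equation}\label{eq:contact}
(y\cdot y')_\xi=\ord_\xi\det(\mathbf y,\mathbf y')+t(\mathbf y)+t(\mathbf y')+t_0,
\end{equation}
where the integer $t(\mathbf y)$ comes from rescaling $\mathbf y$ and the integer $t_0$ from the change of basis. In particular, whenever the four determinants are nonzero,
\begin{equation}\label{eq:cross}
\ord_\xi\frac{\det(\mathbf y_1,\mathbf y_2)\det(\mathbf y_3,\mathbf y_4)}{\det(\mathbf y_1,\mathbf y_4)\det(\mathbf y_3,\mathbf y_2)}
=(y_1\cdot y_2)_\xi+(y_3\cdot y_4)_\xi-(y_1\cdot y_4)_\xi-(y_3\cdot y_2)_\xi.
\end{equation}

The \emph{elementary transformation} at a point $p$ over $\xi$ blows up $p$ and contracts the old fibre. It lowers by one the multiplicities over $\xi$ among the sections through $p$. The other sections are sent through one common point, which the former sections avoid.

\subsection{Miyaoka's inequality}

The following theorem is contained in \cite[Remark 4.18]{M84}; see also \cite{L01}. It is proved over $\mathbb C$, and holds over $\F$ by the Lefschetz principle.

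\begin{thm}[Miyaoka]\label{thm:miyaoka}
Let $Z$ be a smooth projective surface and $\Delta$ a reduced simple normal crossing divisor on $Z$. If $\mathcal E\subset\Omega_Z^1(\log\Delta)$ is a locally free subsheaf of rank $2$ with pseudoeffective determinant, then $c_1(\mathcal E)^2\le3c_2(\mathcal E)$.
\end{thm}

\section{Proof of Proposition~\ref{prop:sections}}\label{sec:prop}

We separate the sections by blowing up, and then construct a sheaf of logarithmic forms whose Chern classes can be read off from the clusters. Put $D=K_{Y/\PP^1}+\sum w_\Sigma\Sigma$. By \eqref{eq:ruled}, the left-hand side of \eqref{eq:main} equals $D^2$.

\subsection{Separating the sections}

Let $\Xi$ be the finite set of points over which there is a cluster. For $\xi\in\Xi$, form a metric tree whose vertices are a root and the clusters over $\xi$. Each cluster $S$ is joined, by an edge of length $\ell(S)$, to the next larger cluster, or to the root if there is none. We call this the edge of $S$, and identify it with $[0,\ell(S)]$, with $0$ at the end nearer to the root. Let $\mathcal T$ be the disjoint union of these trees.

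Blow up points where two sections meet until the strict transforms $\widetilde\Sigma$ are disjoint. Each centre lies on a section and is therefore a smooth point of its fibre, so the fibres stay reduced. Their components over $\Xi$ correspond to the integer points of $\mathcal T$, and sections meet only components that correspond to vertices. Next, for each $S$ that is not light and has $q_S$ odd, blow up the node corresponding to the point $q_S/2$ of its edge. This creates a component of multiplicity $2$. Denote the resulting maps by $\rho:X\to Y$ and $f:X\to\PP^1$.

Call the points of $\mathcal T$ that correspond to components \emph{marked}. Let $\phi$ be a continuous function on $\mathcal T$, rational at the marked points and linear between consecutive ones. Define
\[
[\phi]=\sum_Em_E\,\phi(E)\,E,
\]
where $m_E$ is the multiplicity of the component $E$ in its fibre. Adjacent components $E,E'$ are at distance $1/(m_Em_{E'})$, and every component has intersection number $0$ with a fibre. It follows that
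\begin{equation}\label{eq:energy}
[\phi]\cdot[\psi]=-\int_{\mathcal T}\phi'\psi'.
\end{equation}
If $\phi$ vanishes at the roots, then $[\phi]$ is $\rho$-exceptional and hence orthogonal to $\rho^*D$.

Let $\Xi'$ be $\Xi$ together with two further points. Let $\Delta$ be the sum of the $\widetilde\Sigma$ and the reduced fibres over $\Xi'$. This is a simple normal crossing divisor, and there is an exact sequence of vector bundles
\begin{equation}\label{eq:sequence}
0\longrightarrow\OO(L_1)\longrightarrow\Omega_X^1(\log\Delta)\longrightarrow\OO(L_2)\longrightarrow0,
\qquad\OO(L_1)=f^*\Omega_{\PP^1}^1(\log\Xi').
\end{equation}
Numerically,
\begin{equation}\label{eq:classes}
L_1\equiv[1],\qquad L_2-\sum(1-w_\Sigma)\widetilde\Sigma\equiv\rho^*D-[\phi_0],
\end{equation}
where $\phi_0$ vanishes at the roots and has slope $\mu_S$ on the edge of $S$. Indeed, before the nodes are blown up, $L_2$ is the relative canonical class plus $\sum\widetilde\Sigma$. Each of the $\ell(S)$ blow-ups belonging to $S$ subtracts $\mu_S$ times the exceptional curve from the pullback of the relative canonical class plus the weighted sections. Blowing up a node merely pulls back \eqref{eq:sequence}.

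\subsection{Choosing the twists}

We define continuous functions $u,v$ on $\mathcal T$ by setting $(u,v)=(0,1)$ at the roots and prescribing slopes. On the edge of $S$, write $\mu=\mu_S$ and $q=q_S$.
\begin{enumerate}
\item If $S$ is not light and lies in no light cluster, then $(u',v')$ equals $(1/q,-1/q)$ on $[0,q/2]$, equals $(-1/q,1/q)$ on $[q/2,q]$, and equals $(0,0)$ on $[q,\ell(S)]$.
\item If $S$ is a maximal light cluster, then $(u',v')=\frac12(1/q-\mu,\,-1/q-\mu)$ on $[0,q]$.
\item Everywhere else, $(u',v')=(\max(-\mu,0),\,0)$.
\end{enumerate}
In (1) we have $u=v=1/2$ at $q/2$, and the edge ends with $(u,v)=(0,1)$. In (2) we reach $u=v=(1-q\mu)/2\in[0,1]$ at $q$, and $u\ge v$ everywhere beyond that point. Consequently $u\ge0$ and $0\le v\le1$. Moreover, every edge contains a marked point with $u\ge v$, and $u\ge v$ at every component of multiplicity $2$.

Put
\[
U=[u]+\sum(1-w_\Sigma)\widetilde\Sigma,\qquad D_1=L_1-[v],\qquad D_2=L_2-U.
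\]
Then $D_1\equiv[1-v]$ and $D_2\equiv\rho^*D-[\phi_0+u]$ by \eqref{eq:classes}. With $a=\phi_0'+u'$ and $b=-v'$, formula \eqref{eq:energy} gives
\begin{equation}\label{eq:quadratic}
D_1\cdot D_2=\int_{\mathcal T}ab,\qquad D_1^2-D_1\cdot D_2+D_2^2=D^2-\int_{\mathcal T}(a^2+ab+b^2).
\end{equation}

On an edge of type (1), we have $a=\mu+b$, $\int b=0$, and $\int b^2=1/q$. The integrals of $ab$ and of $a^2+ab+b^2$ over this edge are thus $1/q$ and $\ell(S)\mu^2+3/q\le\ell(S)c(S)$. In (2), we have $a=b=(\mu+1/q)/2$, so $a^2+ab+b^2=c(S)$. In (3), we have $b=0$ and $a^2=\max(\mu,0)^2\le c(S)$; in particular, the clusters that we may omit contribute nothing.

Hence $D_1\cdot D_2\ge0$, and the last integral in \eqref{eq:quadratic} is at most the right-hand side of \eqref{eq:main}. It remains to prove that
\begin{equation}\label{eq:goal}
(D_1+D_2)^2\le3\,D_1\cdot D_2.
\end{equation}

\subsection{Constructing the subsheaf}

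Let $\Gamma$ be the reduced sum of the components at which $v>u$. They all have multiplicity $1$, so
\begin{equation}\label{eq:gamma}
[v]\le\Gamma+U.
\end{equation}

\begin{claim}
The restriction of \eqref{eq:sequence} to $\Gamma$ splits.
\end{claim}

\begin{poc}
Let $E$ be a component over $\xi$, and let $t$ be a local parameter at $\xi$. The residue along $E$ sends the generator $f^*(dt/t)$ of $\OO(L_1)$ to $m_E\ne0$, so the sequence splits on $E$. If $E$ is not a vertex of $\mathcal T$, it is a smooth rational curve meeting the rest of $\Delta$ in exactly two points. Then $(K_X+\Delta)\cdot E=0$, so both $\OO(L_1)$ and $\OO(L_2)$ are trivial on $E$. A splitting on such an $E$ can therefore be prescribed arbitrarily at one point.

Every edge contains a marked point outside $\Gamma$. Hence each connected component of $\Gamma$ is a tree of curves, at most one of which is a vertex of $\mathcal T$. Choose a splitting on that curve, or on any curve if there is no vertex, and extend it one curve at a time so that it agrees at the nodes.
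\end{poc}

The claim gives a map $\Omega_X^1(\log\Delta)\to\OO_\Gamma(L_1)$ that extends the restriction map on $\OO(L_1)$. Its kernel $\mathcal E_0$ is an extension of $\OO(L_2)$ by $\OO(L_1-\Gamma)$.

By Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz}, there is a finite cover $\pi:Z\to X$, with $Z$ smooth and projective, such that $\pi^{-1}(\Delta)$ has simple normal crossings and the effective divisors $\pi^*U$ and $\pi^*[v]$ are integral. Define
\[
\mathcal E=(\pi^*\mathcal E_0)(-\pi^*U)+\OO(\pi^*D_1)\ \subset\ \pi^*\Omega_X^1(\log\Delta)\ \subset\ \Omega_Z^1(\log\pi^{-1}(\Delta)).
\]
The image of $\mathcal E$ in $\OO(\pi^*L_2)$ is $\OO(\pi^*D_2)$. The kernel of this map is $\OO(\pi^*(L_1-\Gamma-U))+\OO(\pi^*D_1)$, which equals $\OO(\pi^*D_1)$ by \eqref{eq:gamma}. Thus $\mathcal E$ is locally free, with
\[
c_1(\mathcal E)=\pi^*(D_1+D_2),\qquad c_2(\mathcal E)=(\deg\pi)\,D_1\cdot D_2.
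\]

Suppose that \eqref{eq:goal} fails. Since $D_1\cdot D_2\ge0$, the divisor $D_1+D_2$ has positive square. It also has degree $W-2>0$ on a fibre, so it is big by Riemann--Roch. Theorem~\ref{thm:miyaoka} then applies to $\mathcal E$ and yields \eqref{eq:goal}, a contradiction. This proves Proposition~\ref{prop:sections}.\qed

\section{Proof of Theorem~\ref{thm:sharp}: the sharp bound}\label{sec:sharp}

The quadruple \eqref{eq:quadruple} attains the bound. For the upper bound, by Lemma~\ref{lem:exceptional} it suffices to show that $a^2/n\in\F$ for every element $a$ of a five-element tuple $A$. The pairs $\{a,b\}\subset A$ with $ab+n=0$ are disjoint and do not contain $0$. We may therefore number the nonzero elements $a_1,a_2,\dots$ so that
\[
X_{ij}=a_ia_j+n\ne0\qquad\text{for }i\ne j,\quad\{i,j\}\ne\{1,2\},\{3,4\}.
\]

\textbf{Case 1: $0\notin A$.} Here $n$ need not be a $k$-th power, so we first adjust Lemma~\ref{lem:rigid}. Its conclusion still holds if the entries of one row are nonzero $k$-th powers times a common nonzero factor, since that factor can be cancelled from all six terms $T_\tau$ in the proof. This applies to the row $(n,n,n)$ belonging to $0$.

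The triples $(0,a_1,a_2)$ and $(a_3,a_4,a_5)$ now give $X_{i3}\sim X_{i4}\sim X_{i5}$ for $i=1,2$. The triples $(0,a_3,a_4)$ and $(a_1,a_2,a_5)$ give $X_{1j}\sim X_{2j}\sim X_{5j}$ for $j=3,4$. So all eight of these polynomials are proportional to $X_{13}$. For $i\in\{1,2,5\}$, we obtain
\[
a_i(a_3-a_4)=X_{i3}-X_{i4}\sim X_{13},
\]
and hence $a_1\sim a_2\sim a_5$. Symmetrically, $a_3\sim a_4\sim a_5$. The display then gives $X_{13}\sim a_5^2$, so $n=X_{13}-a_1a_3\sim a_5^2\sim a_i^2$ for every $i$.

\textbf{Case 2: $0\in A$.} Now $n$ is a $k$-th power, and Lemma~\ref{lem:rigid} applies to $(0,a_1,a_2)$ and $(0,a_3,a_4)$. For $i\in\{1,2\}$ and $j\in\{3,4\}$, it gives $X_{ij}\sim n$, and hence $a_ia_j\sim n$. Thus $a_1\sim a_2$ and $a_3\sim a_4$. Moreover, if $T=a_1a_2/n$, then $a_3a_4/n=c/T$ for some $c\in\F^\times$.

Suppose that $T$ is nonconstant. Both $1+T=X_{12}/n$ and $1+c/T=X_{34}/n$ are $k$-th powers in $\F(x)$. Looking at their poles, we see that every pole and every zero of $T$ has order divisible by $k$. So $T$ and $1+T$ are both $k$-th powers. After clearing denominators, this contradicts Lemma~\ref{lem:wronskian} with $r=3$. Hence $T$ is constant, and $a_i^2\sim n$ for $1\le i\le4$.\qed

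\section{Proof of Theorem~\ref{thm:all}: all exponents}\label{sec:all}

Put $\kappa=\min(k,5)$. Take $M$ and $\alpha$ from the table below, and define
\begin{gather*}
\beta=\alpha-\tfrac12(1-1/\kappa),\qquad\eta=M\alpha^2-4\alpha-3(M-1)\beta^2,\\
g(r)=\tfrac34(\alpha^2+\beta^2)\,r(r-2)-(r\alpha-1)^2.
\end{gather*}
In the table, $r_0$ is the least integer with $r_0\alpha-1>1/\kappa$, and $r_1=M$ except in the last row.
\[
\begin{array}{c|cc|cc|cccc}
\kappa&M&\alpha&\beta&\eta&r_0&r_1&g(r_0)&g(r_1)\\ \hline
2&15&5/16&1/16&13/256&5&15&423/512&643/512\\
3&11&2/5&1/15&2/75&4&11&47/75&13/20\\
4&10&7/16&1/16&15/256&3&10&175/512&21/64\\
5&9&1/2&1/10&1/100&3&8&67/200&9/25
\end{array}
\]
In every row, $0<5\beta\le\alpha\le1/2$, $M\alpha>4$, and $\eta\ge\beta^2$. Since $g$ is concave, the last two columns show that
\begin{equation}\label{eq:g}
g(r)\ge3/\kappa^2\qquad(r_0\le r\le r_1).
\end{equation}

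Call $a\in\F[x]$ \emph{isotropic} if $a^2+n=0$. There are at most two such polynomials. The theorem will follow from the next statement.

\begin{prop}\label{prop:M}
Let $a_1=0,a_2,\dots,a_M$ be distinct polynomials such that $\{a_2,\dots,a_M\}$ has property $D_k(n)$. If exactly one $a_i$ is isotropic, assume also that $n$ is a $k$-th power. Then $a_i^2/n\in\F$ for all $i$.
\end{prop}

We keep these hypotheses until the proposition is proved.

\subsection{The sections attached to a tuple}

Equip $\F(x)^2$ with the form $\langle(y,z),(y',z')\rangle=yy'+nzz'$, and write $(y,z)^*=(-nz,y)$. Put $\mathbf a_1=(0,1/n)$ and $\mathbf a_i=(a_i,1)$ for $i\ge2$. Then
\[
\det(\mathbf a_i,\mathbf a_j^*)=\langle\mathbf a_i,\mathbf a_j\rangle.
\]
Attach the \emph{label} $P_i$ to the point $a_i\in\PP^1(\F(x))$ represented by $\mathbf a_i$, and the label $Q_i$ to the point $-n/a_i$ represented by $\mathbf a_i^*$. Thus $P_1=0$ and $Q_1=\infty$. There are $2M$ labels, of two \emph{types} $P$ and $Q$, and a point carries at most one label of each type. The M\"obius involution $\sigma(y)=-n/y$ exchanges $P_i$ and $Q_i$.

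Call $P_i$ and $Q_j$ \emph{linked} if $\langle\mathbf a_i,\mathbf a_j\rangle$ is a $k$-th power in $\F(x)$. This always holds when $i\ne j$; note that $\langle\mathbf a_1,\mathbf a_j\rangle=1$ for $j\ge2$. A set of labels is \emph{connected} if its links make it a connected graph. We will use the following fact.
\begin{itemize}
\item[$(*)$] A set with at least two labels of one type and at least three of the other is connected.
\end{itemize}
Indeed, any two labels of the first type have a common neighbour, and every label of the second type is linked to at least one of the two.

We regard the labelled points as sections of a $\PP^1$-bundle $Y\to\PP^1$, chosen so that \emph{the sections meet every fibre in at least three points, each carrying at most $M$ labels}. To obtain $Y$, start from $\PP^1\times\PP^1$, where only finitely many fibres fail this condition. As long as some point carries more than $M$ labels, perform the elementary transformation there. This process stops, since the multiplicities among those sections drop at each step and the remaining sections carry fewer than $M$ labels. If a fibre is left with only two points, each carries $M$ labels, and we keep transforming at one of the two groups until it separates.

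From now on we view clusters as sets of labels, so that $|S|\le M$ for every cluster $S$.

\begin{lem}\label{lem:symmetry}
Let $S$ be a set of at most $M$ labels such that $S$ or its complement is a cluster. Then $\sigma S=S$ or $\sigma S\cap S=\varnothing$.
\end{lem}

\begin{proof}
Otherwise, since $|S|\le M$, there are labels
\[
y_1\in S\cap\sigma S,\qquad y_2\in S\setminus\sigma S,\qquad y_3\notin S\cup\sigma S,\qquad y_4\in\sigma S\setminus S,
\]
and they lie on four distinct sections. A cluster over $\xi$ that separates $y_1,y_2$ from $y_3,y_4$ makes \eqref{eq:cross} positive, by the ultrametric inequality. The same cluster separates $\sigma y_1,\sigma y_4$ from $\sigma y_2,\sigma y_3$, so \eqref{eq:cross} is negative for the points $\sigma y_i$. This is impossible, because $\sigma$ preserves cross-ratios.
\end{proof}

\subsection{Lengths of clusters}

Call a cluster \emph{special} if it has the form $\{P_i,Q_i,P_j,Q_j\}$ with $i\ne j$, where $P_i$ is not linked to $Q_i$ and $P_j$ is not linked to $Q_j$.

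\begin{lem}\label{lem:length}
For every cluster $S$, either $k\mid\ell(S)$ or one of the following holds:
\begin{itemize}
\item[(a)] $S$ contains no linked pair;
\item[(b)] $S$ is special;
\item[(c)] $S$ has at least $M-2$ labels of one type;
\item[(d)] $|S|=2$ and $S$ is contained in a special cluster.
\end{itemize}
\end{lem}

\begin{proof}
Assume that none of (a)--(d) holds, and let $S$ occur over $\xi$ at the levels $d+1,\dots,d+\ell(S)$. For this proof only, perform $d$ successive elementary transformations at the point through which $S$ passes; the words cluster and class still refer to $Y$. Group the labels according to the point at which they meet the new fibre, and call the groups \emph{branches}. If $d=0$, the branches are the classes of level $1$. If $d\ge1$ and $S'$ is the class of level $d$ containing $S$, they are the complement of $S'$ and the classes of level $d+1$ inside $S'$. In both cases there are at least three branches, and $S$ is one of them. The least intersection multiplicity within $S$ is now $\ell(S)$.

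By \eqref{eq:contact}, there is an integer-valued function $\tau$ on the labels such that, on the new surface,
\[
(P_i\cdot Q_j)_\xi\equiv\tau(P_i)-\tau(Q_j)\pmod k
\]
for all linked $P_i,Q_j$ on distinct sections. Call a link \emph{crossing} if its ends lie in different branches. Then $\tau$ is constant modulo $k$ along crossing links.

The set $S$ is connected. Indeed, if $\sigma S\cap S=\varnothing$, its graph is complete bipartite, and both parts are nonempty. Otherwise $\sigma S=S$ by Lemma~\ref{lem:symmetry}, and connectedness follows from the failure of (a) if $|S|=2$, from the failure of (b) if $|S|=4$, and from $(*)$ if $|S|\ge6$. Hence $S$ contains a linked pair $P_i,Q_j$ with $(P_i\cdot Q_j)_\xi=\ell(S)$. It suffices to join $P_i$ to $Q_j$ by crossing links. Since (c) fails, the complement $S^c$ has at least three labels of each type.

\textbf{Case 1: $S$ has at least two labels of each type.} By $(*)$, the $P$-labels of $S$ together with the $Q$-labels of $S^c$ are connected by crossing links. So are the $Q$-labels of $S$ together with the $P$-labels of $S^c$. The set $S^c$ is connected and meets at least two branches, so it contains a crossing link. This link joins the two groups.

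\textbf{Case 2: $S$ has only one label of some type.} Then $|S|\le M-2$. Let $N\subset\{Q_i,P_j\}$ consist of the $Q$-labels of $S^c$ not linked to $P_i$ and the $P$-labels of $S^c$ not linked to $Q_j$. The set $S^c\setminus N$ is connected by $(*)$. If it contains a crossing link $P_{i'},Q_{j'}$, then $P_i,Q_{j'},P_{i'},Q_j$ is the required path.

Otherwise $S^c\setminus N$ lies in a single branch $T$. As there are at least three branches,
\[
S\subsetneq T^c\subset S\cup N.
\]
Thus $|T^c|\le M$, and $T$ or $T^c$ is a cluster. The set $T^c$ contains some $y\in N$, and it also contains $\sigma y\in S$. Lemma~\ref{lem:symmetry} now shows that $\sigma T^c=T^c$ and $\sigma S\cap S=\varnothing$. Hence $\sigma S\subset N$, which forces $S=\{P_i,Q_j\}$, $N=\{Q_i,P_j\}$, and $T^c=S\cup N$. Since $|T|>M$, it is $T^c$ that is a cluster, and this cluster is special. So (d) holds, contrary to our assumption.
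\end{proof}

\subsection{A local estimate}

We match the $P$-labels with the $Q$-labels so that every unlinked pair $P_i,Q_i$ is matched, and no matched pair lies on a single section. If no $a_i$ is isotropic, match $P_i$ with $Q_i$ for all $i$. Otherwise let $a_i$ be isotropic. Let $j$ be the second isotropic index if there is one, and let $j=1$ if not. By the hypothesis of Proposition~\ref{prop:M}, both $P_i,Q_i$ and $P_j,Q_j$ are linked. We match $P_i$ with $Q_j$, $P_j$ with $Q_i$, and $P_l$ with $Q_l$ for $l\ne i,j$. As $P_i$ and $Q_i$ already share a section, neither of the two new pairs does.

Call a pair of distinct labels \emph{major} if they have the same type or are matched, and \emph{minor} otherwise. Major pairs always lie on distinct sections. Each label belongs to $M$ major pairs and $M-1$ minor pairs. Put $\lambda_{yy'}=3\alpha^2$ for major pairs and $\lambda_{yy'}=3\beta^2$ for minor pairs. For a cluster $S$, let $\lambda(S)$ be the sum of $\lambda_{yy'}$ over the unordered pairs in $S$ that lie on distinct sections.

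In Proposition~\ref{prop:sections}, give each section the weight $\alpha$ or $2\alpha$, according to its number of labels. Then $W=2M\alpha$ and $\mu_S=|S|\alpha-1$. Take $q_S=1$ if one of (a)--(d) holds, and $q_S=\kappa$ otherwise. These choices are allowed, by Lemma~\ref{lem:length} and because
\begin{equation}\label{eq:shift}
\mu_S+1/\kappa=(|S|-2)\alpha+2\beta>0.
\end{equation}
Since $\alpha\le1/2$, special clusters are light, and the clusters satisfying (d) may be omitted.

\begin{lem}\label{lem:local}
Every cluster $S$ that does not satisfy \textup{(d)} has $c(S)\le\lambda(S)$.
\end{lem}

\begin{proof}
Put $r=|S|$, and let $\nu$ be the number of major pairs in $S$.

\textbf{Case 1: $q_S=1$.} We have $\lambda(S)\ge3\alpha^2\nu$, while
\[
c(S)=\tfrac34r^2\alpha^2\quad\text{if }r\alpha\le2,\qquad c(S)=r^2\alpha^2-2(r\alpha-2)\quad\text{if }r\alpha>2.
\]
If (b) holds, or if (a) holds with $r=2$, then $r\alpha\le2$ and $\nu\ge r^2/4$, which suffices. If (a) holds with $r\ge3$, then $3\nu=3\binom r2\ge r^2$, which also suffices. There remains (c) with both types present, so that $r=M-1$ or $r=M$. Recall that $M\ge9$, $M\alpha>4$, and $\alpha\le1/2$. If $r=M-1$, then $\nu\ge\binom{M-2}2$, so $r^2-3\nu\le1$, while $2(r\alpha-2)>3$. If $r=M$, then $\nu\ge\binom{M-2}2+1$, so $r^2-3\nu\le15$, while $2(r\alpha-2)>4$. In both situations $\alpha^2(r^2-3\nu)<2(r\alpha-2)$, as required.

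\textbf{Case 2: $q_S=\kappa$.} If $r=2$, the two labels lie on distinct sections, and $\lambda(S)\ge3\beta^2=c(S)$. Let $r\ge3$. At most $r^2/4$ pairs in $S$ are minor, and at most $r/2$ of these lie on a single section. Therefore
\begin{equation}\label{eq:lambda}
\lambda(S)\ge3\alpha^2\binom r2-3(\alpha^2-\beta^2)\frac{r^2}4-3\beta^2\frac r2=\frac34(\alpha^2+\beta^2)\,r(r-2).
\end{equation}
If $S$ is light, then \eqref{eq:shift}, \eqref{eq:lambda}, and $\alpha\ge5\beta$ give
\[
\lambda(S)-c(S)\ge\tfrac34\bigl(2(r-2)(\alpha-\beta)^2+r(r-4)\beta^2\bigr)\ge0.
\]
If $S$ is not light, then $r\ge r_0$ and $\lambda(S)-c(S)\ge g(r)-3/\kappa^2$. By \eqref{eq:g}, only the case $\kappa=5$, $r=9$ is left. Here at least $32$ pairs lie on distinct sections, and at least $16$ of them are major. Thus
\[
\lambda(S)\ge16\cdot\tfrac34+16\cdot\tfrac3{100}=12.48>12.37=c(S).\qedhere
\]
\end{proof}

\subsection{Finishing the proof}

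\begin{proof}[Proof of Proposition~\ref{prop:M}]
Let $H$ be the sum, over all $2M$ labels, of the self-intersections of the corresponding sections. Let $H_2$ be the sum of $\Sigma^2$ over the sections $\Sigma$ that carry two labels. The intersection number of two distinct sections is the total length of the clusters containing both. Hence Proposition~\ref{prop:sections}, Lemma~\ref{lem:local}, and \eqref{eq:ruled} give
\[
(2M\alpha-2)\alpha H\le\sum\lambda_{yy'}\;y\cdot y'=\tfrac32\bigl(M\alpha^2+(M-1)\beta^2\bigr)H-3\beta^2H_2,
\]
where the sum runs over unordered pairs of labels on distinct sections. Equivalently,
\begin{equation}\label{eq:final}
\eta H+6\beta^2H_2\le0.
\end{equation}

Suppose that one of the sections has self-intersection $-e<0$. By \eqref{eq:ruled}, all the others have self-intersection at least $e$. Then $H\ge(2M-4)e\ge14e$ and $H_2\ge-e$, which contradicts \eqref{eq:final} because $\eta\ge\beta^2$. So all the self-intersections are nonnegative, and \eqref{eq:final} forces them to vanish. By \eqref{eq:ruled}, the sections are pairwise disjoint.

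For $i\ge2$, apply \eqref{eq:cross} to $(y_1,y_2,y_3,y_4)=(P_i,P_1,Q_i,Q_1)$. The cross-ratio is $-a_i^2/n$, and it has order $0$ at every point of $\PP^1$. It is therefore constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The asserted bound is $|A|\le M-1$. Suppose that $|A|\ge M$. By Lemma~\ref{lem:exceptional}, it suffices to show that $a^2/n\in\F$ for each $a\in A$. This is clear if $a$ is zero or isotropic, so assume that it is neither.

We apply Proposition~\ref{prop:M} to an $M$-element subset of $A\cup\{0\}$ containing $0$ and $a$. If $0\in A$, then $n$ is a $k$-th power and any such subset will do. If $0\notin A$ and $A$ has two isotropic elements, we include both. If $0\notin A$ and $A$ has at most one isotropic element, we choose a subset with none, which is possible since $|A\cup\{0\}|>M$. In each case the proposition gives $a^2/n\in\F$.

Finally, suppose that $n$ is a nonsquare and $0\notin A$. There are then no isotropic elements, so the same argument applies as soon as $|A|\ge M-1$. Hence $|A|\le M-2$.
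\end{proof}

\end{document}
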